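\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newcommand{\D}{\Delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}

\begin{document}

\begin{center}
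\textbf{On quantum cohomology of spherical and GKM varieties,\\
complete intersections, and smooth spectral covers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

{\small
\noindent{\scshape Abstract.}
Let $X$ be a smooth projective variety which is spherical or GKM. We prove that the big quantum cohomology ring of $X$ is normal, and that it is regular if and only if the small quantum cohomology ring is a local complete intersection. For these varieties this solves the problem of Hertling, Manin and Teleman on smooth spectral covers. We establish regularity, known for flag varieties, for all smooth Schubert varieties, smooth projective horospherical varieties, and smooth projective equivariant compactifications of reductive groups. We also show that it fails for a GKM Fano variety of Picard rank one.
}

\tableofcontents

\section{Introduction}

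\subsection{Smooth spectral covers}

The spectrum of the big quantum cohomology ring $\BQH(X)$ is known as the spectral cover. Hertling, Manin and Teleman asked for which varieties it is smooth \cite[Problem~2.8]{HMT}, in other words, when $\BQH(X)$ is a regular ring. Regularity implies generic semisimplicity, and it means that quantum cohomology is governed by unfoldings of isolated hypersurface singularities \cite[Theorem~5.6]{He}.

Cruz Morales, Mellit, Perrin and Smirnov proved regularity for $\IG(2,2n)$ by computing four-point Gromov--Witten invariants \cite{CMMPS}. Perrin and Smirnov extended this to coadjoint varieties and conjectured it for all flag varieties $G/P$ \cite{PS}. Their conjecture was recently proved by Li, Liu, Yu and Zhang \cite{LLYZ}, who used the mirror theorems of \cite{Ch,HLYZZ}. For toric varieties a mirror description of $\BQH(X)$ is given in \cite{Ir2}.

\subsection{Regularity: big vs.\ small}

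We consider two classes of smooth projective varieties, each containing all flag varieties and all toric ones. A variety is \emph{spherical} if a connected reductive group acts on it and a Borel subgroup has an open orbit. It is \emph{GKM} if a torus acts on it with finitely many fixed points and finitely many invariant curves.

A priori the regularity of $\BQH(X)$ depends on four-point invariants. Our main result says that in both classes it is decided by the small quantum cohomology $\QH(X)$, viewed as an abstract algebra (see Section~\ref{Sec:main}).

\medskip

\noindent{\bf Theorem~A.} Let $X$ be a smooth projective variety which is spherical or GKM. Then the ring $\BQH(X)$ is normal. It is regular if and only if $\QH(X)$ is a local complete intersection.

\medskip

In the regular case we also describe $\BQH(X)$ by versal unfoldings, with no convergence assumption (see Theorem~\ref{Thm:lci}).

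\subsection{Varieties with regular quantum cohomology}

Our second result gives the following families (see Sections~\ref{Sec:main} and~\ref{Sec:horo}).

\medskip

\noindent{\bf Theorem~B.} Let $X$ be a smooth projective variety. The ring $\BQH(X)$ is regular in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a Schubert variety in some $G/P$, or more generally a spherical or GKM variety whose cohomology ring is a complete intersection;
\item[(ii)] $X$ is spherical or GKM, and its cohomology ring is generated by three classes;
\item[(iii)] $X$ is horospherical;
\item[(iv)] $X$ is a $(G_0\times G_0)$-equivariant compactification of a connected reductive group $G_0$.
\end{itemize}

\medskip

Flag varieties are a special case of both (i) and (iii). No mirror theorem is used in the proof.

\subsection{A singular spectral cover}

The condition in Theorem~A is not automatic (see Section~\ref{Sec:example}).

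\medskip

\noindent{\bf Theorem~C.} A general hyperplane section $X$ of $\OG(2,8)$ is a GKM Fano variety of Picard rank one. The ring $\BQH(X)$ is normal but not regular.

\subsection{Methods and related work}

The proof of Theorem~A has three steps. The first two need no group action.

First, a normal spectral cover with complete intersection fibres is smooth. Sevenheck and van Straten studied the corresponding question for arbitrary Lagrangian complete intersections \cite[Section~5]{SvS}. We use the Euler field, which gives a short proof that applies to all unobstructed fibres.

Second, a reduced spectral cover has no double points in codimension one. We show that such a point would produce a caustic of type $I_2(m)$ with $m\ge4$. The genus one potential would then have a pole, by a residue computation due to Hertling \cite[Section~14]{He} and Strachan \cite{St}, which we repeat in the formal setting.

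Third, we bound the multiplicities in codimension one by degenerating to classical equivariant cohomology. As a tool we use Seidel elements to trade equivariant parameters for the parameters of big quantum cohomology. Here we follow ideas of Iritani \cite{Ir1,Ir2} and, for nonabelian groups, of Teleman \cite{Te}.

We do not prove the criterion of Theorem~A for every variety with generically semisimple quantum cohomology. What is missing is to exclude complete intersection singularities of multiplicity at least three in codimension one. Nor do we decide whether $\QH(X)$ is a local complete intersection for every spherical $X$.

\section{Conventions and notation}

\subsection{Quantum cohomology}

Throughout, $X$ is a smooth connected complex projective variety without odd cohomology. Cohomology has complex coefficients and its degrees are divided by two. Let $\D_1=1,\dots,\D_N$ be a graded basis of $H^*(X)$, with dual coordinates $t=(t_1,\dots,t_N)$.

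We fix an ample class $\omega\in H^2(X,\ZZ)$ and a class $b\in H^2(X)$, and count curves of class $d$ with the weight $e^{b\cdot d}q^{\omega\cdot d}$. All results hold for every choice of $\omega$ and $b$. Let $K$ be an algebraic closure of $\C((q))$ and put $\cO=K[[t]]$. The big quantum product $\star$ and the Poincar\'e pairing make
\[
B=\BQH(X)=H^*(X)\otimes\cO
\]
a commutative Frobenius $\cO$-algebra, and $\QH(X)=B/(t)$. For Picard rank one, $\omega$ primitive and $b=0$, these are the rings of \cite{CMMPS} up to an extension of scalars. We write $B_\eta$ for the generic fibre. Thus generic semisimplicity means that $B$ is reduced. The ring $B$ is a product of complete local rings, one for each point of $\Spec\QH(X)$.

\subsection{The Euler field}

We identify the module of vector fields $\cT=\bigoplus_a\cO\,\partial_a$, where $\partial_a=\partial/\partial t_a$, with $B$ by the map $v\mapsto p_v$ that sends $\partial_a$ to $p_a=\D_a$. Let $C_v$ be the matrix of multiplication by $p_v$ in the basis $(\D_a)$. Write $c_1(X)=\sum r_a\D_a$ and set
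\[
E=\sum_a\big((1-\deg\D_a)t_a+r_a\big)\partial_a,\qquad u=p_E,\qquad
\mu(\D_a)=\big(\deg\D_a-\tfrac12\dim X\big)\D_a .
\]
The operator $\mu$ is skew-adjoint. The homogeneity of the potential \cite{Ma} gives
\begin{equation}\label{Eq:U}
v(C_E)=C_v+[C_v,\mu]\qquad\text{for } v\in\cT .
\end{equation}

Suppose that $B$ is reduced. Then each $v\in\cT$ extends uniquely to a derivation of the \'etale algebra $B_\eta$. For $g\in B_\eta$ the symbol $v(g)$ always refers to this derivation. Taking the diagonal entries of \eqref{Eq:U} in the basis of idempotents, we get
\begin{equation}\label{Eq:du}
v(u)=p_v .
\end{equation}

\subsection{Commutative algebra}

We will use the following two facts.

\begin{lemma}[Zariski's lemma, {\cite[Theorem~2]{Li}}]\label{Lem:Zariski}
Let $R$ be a complete noetherian local $\QQ$-algebra and $h_1,\dots,h_r$ elements of its maximal ideal. If there are derivations $D_1,\dots,D_r$ of $R$ such that $\det(D_ih_j)$ is a unit, then $R$ is a power series ring $R_0[[h_1,\dots,h_r]]$ over a subring $R_0$.
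\end{lemma}

\begin{lemma}[\cite{So}]\label{Lem:Solomon}
Let $W$ be a finite reflection group acting on $\ft$, and $\C[\ft]^W=\C[c_1,\dots,c_r]$. The $W$-invariant polynomial differential forms on $\ft$ are exactly the polynomial differential forms in $c_1,\dots,c_r$.
\end{lemma}

\section{Normal spectral covers}

\begin{thm}\label{Thm:lci}
Assume that $\BQH(X)$ is normal. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\BQH(X)$ is regular.
\item[(ii)] Each local factor of $\BQH(X)$ has the form $K[[x,t]]/(\partial f/\partial x)$, where $f(x,t)$ is a formal versal unfolding of an isolated hypersurface singularity and $\D_a$ corresponds to $\partial f/\partial t_a$.
\item[(iii)] $\QH(X)$ is a local complete intersection.
\item[(iv)] Some closed embedding $\Spec\QH(X)\subset\mathbb A^n_K$ defines a smooth point of the Hilbert scheme of points of $\mathbb A^n_K$.
\end{itemize}
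\end{thm}

\begin{proof}
Let $B'$ be a local factor of $B$. Write $B'=P/I$ with $P=K[[t,x_1,\dots,x_N]]$, where $x_a$ maps to $p_a-p_a(0)$ and $p_a(0)\in K$ is the value at the closed point. The ideal $I$ is prime of height $N$. We lift $p_a$ to $x_a+p_a(0)$, and lift $u$ accordingly. Let $\Omega$ be the free $P$-module on the $dt_a$ and $dx_a$, and put
\[
\theta=\sum_ap_a\,dt_a-du\in\Omega .
\]
The form $d\theta=\sum dx_a\wedge dt_a$ is symplectic. By \eqref{Eq:du}, the pullback of $\theta$ to the generic point of $\Spec B'$ is zero.

\smallskip

(i)$\Rightarrow$(ii). The tangent space of $B'$ is Lagrangian. Hence there is a partition $\Lambda\sqcup\Lambda'$ of the indices such that $(x_i)_{i\in\Lambda}$ and $(t_j)_{j\in\Lambda'}$ are coordinates on $B'$. Express $u$, $t_i$ and $p_j$ in $B'$ as power series $g$, $\tau_i$ and $\pi_j$ in these coordinates. The vanishing of $\theta$ reads $dg=\sum_\Lambda p_i\,d\tau_i+\sum_{\Lambda'}\pi_j\,dt_j$. For $f=g+\sum_\Lambda p_i(t_i-\tau_i)$ we obtain
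\[
df=\sum_{\Lambda}(t_i-\tau_i)\,dx_i+\sum_\Lambda p_i\,dt_i+\sum_{\Lambda'}\pi_j\,dt_j .
\]
This gives the required presentation. The unfolding is versal because the $p_a$ span $B'/(t)$.

\smallskip

(ii)$\Rightarrow$(iii) is clear. (iii)$\Rightarrow$(iv) holds because finite local complete intersections are unobstructed.

\smallskip

(iv)$\Rightarrow$(i). For a finite algebra $A=K[y_1,\dots,y_n]/J$ put
\[
\varepsilon(A)=\dim J/J^2-n\dim A .
\]
This number does not depend on the presentation and is additive over local factors. Take $A=\QH(X)$. Since $A$ is Frobenius, the tangent space $\mathrm{Hom}_A(J/J^2,A)$ to the Hilbert scheme has dimension $\dim J/J^2$. The family $B$ is a smoothing of $A$, so our point lies on the component of reduced subschemes, which has dimension $nN$. Thus (iv) gives $\varepsilon(\QH(X))=0$.

The finite $\cO$-module $I/I^2$ has generic rank $N\dim B'/(t)$. By flatness of $B'$, its special fibre is the conormal module of $B'/(t)$ in $K[[x]]$. Therefore $\varepsilon(B'/(t))\ge0$, with equality only if $I/I^2$ is free over $\cO$. As these numbers add up to zero, $I/I^2$ is free over $\cO$ for every local factor.

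Over the regular locus of $B'$, the map $d\colon I/I^2\to\Omega/I\Omega$ is the inclusion of a subbundle, by the Jacobian criterion \cite[Theorem~30.10]{Mat}. The section $\theta$ lies in this subbundle at the generic point, hence on the whole regular locus. By normality, the singular locus maps to a subset of codimension at least two in $\Spec\cO$. Since $I/I^2$ is free over $\cO$, our section of $I/I^2$ extends. So there is $h\in I$ such that
\[
\theta-dh=\sum_a(f_a\,dt_a+g_a\,dx_a)\qquad\text{with } f_a,g_a\in I .
\]
Differentiating, we get $d\theta=\sum(df_a\wedge dt_a+dg_a\wedge dx_a)$. Hence the Zariski tangent space of $B'$ is isotropic. Its dimension is then at most $N=\dim B'$, and $B'$ is regular.
\end{proof}

\section{Double points and genus one invariants}

The goal of this section is the following statement.

\begin{thm}\label{Thm:double}
Assume that $B=\BQH(X)$ is reduced. If $\fq\subset B$ is a prime of height one and $B_\fq$ has multiplicity at most two, then $B_\fq$ is regular.
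\end{thm}

\subsection{Local structure along a singular divisor}

Suppose that $B$ is reduced and that $B_\fq$ is singular, with $\fq$ of height one. Write $\fq\cap\cO=(s)$, and let $\cO'$ be the strict henselization of $\cO_{(s)}$. The derivations $\partial_a$ extend to $\cO'$. Put $\cT'=\cT\otimes\cO'$ and $B'=B\otimes\cO'$. The ring $B'$ is a product of local rings $(B_\alpha,\fm_\alpha)$. One of them, say $B_1$, is the strict henselization of $B_\fq$.

\begin{lemma}\label{Lem:rank}
The rank of $B_1$ over $\cO'$ equals the multiplicity of $B_\fq$. All other factors have rank one.
\end{lemma}

\begin{proof}
For $v,v'\in\cT'$ consider the derivation
\[
\xi=p_v\,v'+p_{v'}\,v-v\star v'
\]
of the generic fibre of $B'$. For $w\in\cT'$, formula \eqref{Eq:du} gives $v(p_w)=w(p_v)+p_{[v,w]}$. So modulo $B'$ we have
\[
\xi(p_w)\equiv p_v\,w(p_{v'})+p_{v'}\,w(p_v)-w(p_vp_{v'})=0 .
\]
Thus $\xi$ is a derivation of $B'$, and hence of each $B_\alpha$.

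Define an $\cO'$-linear map $\ell\colon B'\to\cO'$ by $\ell(p_v)=v(s)$. It is surjective, because $s$ does not divide all its partial derivatives. With $g=p_v$ and $h=p_{v'}$ we have
\begin{equation}\label{Eq:xi}
\xi(s)=g\,\ell(h)+h\,\ell(g)-\ell(gh).
\end{equation}

Let $B_\alpha$ have rank greater than one. We claim that the component of $\xi(s)$ in $B_\alpha$ lies in $\fm_\alpha$. If $B_\alpha$ is regular, this holds because $s\in\fm_\alpha^2$. If $B_\alpha$ is singular, then $\xi$ extends to the normalization $\widetilde B_\alpha$ by \cite{Se}, and it preserves the conductor. In each discrete valuation ring factor of $\widetilde B_\alpha$ the conductor is generated by a positive power of a uniformizer $\rho$. Hence $\xi(\rho)\in(\rho)$, and the component of $\xi(s)$ lies even in $s\widetilde B_\alpha$.

By \eqref{Eq:xi}, the claim says that $\ell \bmod s$ is a derivation at the point $\fm_\alpha$. So it vanishes on the unit of $B_\alpha$, on $\fm_\alpha^2$, and on all other factors. As $\ell\bmod s$ is nonzero, $B_1$ is the only factor of rank greater than one, and there is $x\in\fm_1$ with $\ell(x)=1$.

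Now \eqref{Eq:xi} shows that $g+x\,\ell(g)\in s\widetilde B_1$ for all $g\in\fm_1$. Taking $g=x$ gives $x\in s\widetilde B_1$, and therefore $\fm_1\widetilde B_1=s\widetilde B_1$. The multiplicity of $B_1$ is the length of $\widetilde B_1/\fm_1\widetilde B_1$, so it equals the rank.
\end{proof}

\subsection{The genus one potential}

Let $\Phi_1\in\cO$ be the genus one Gromov--Witten potential of $X$, and let $\delta$ be the discriminant of the trace form of $B$ in the basis $(\D_a)$. Over a splitting field of $B_\eta$, let $e_1,\dots,e_N$ be the primitive idempotents, viewed also as projectors, and write $u=\sum u_ie_i$. Dubrovin and Zhang \cite[Theorem~3]{DZ} deduced from Getzler's relation \cite{Ge} and homogeneity that
\begin{equation}\label{Eq:DZ}
v(\Phi_1)=\frac1{48}\,\frac{v(\delta)}{\delta}
-\frac12\sum_{i<j}\tr(\mu e_i\mu e_j)\,\frac{v(u_i-u_j)}{u_i-u_j}.
\end{equation}
In their notation this is $\Phi_1=\log(\tau_I/J^{1/24})$, with $J^{-2}$ proportional to $\delta$ and $V_{ij}^2=-\tr(\mu e_i\mu e_j)$. Their proof is an algebraic computation in the basis of idempotents, so it applies to formal potentials.

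\begin{proof}[Proof of Theorem~\ref{Thm:double}]
Suppose that $B_\fq$ is singular. By Lemma~\ref{Lem:rank},
\[
B'=B_1\times(\cO')^{N-2},\qquad B_1=\cO'[x]/(x^2-s^{m-2}),\qquad m\ge4 .
\]
Number the idempotents so that $\epsilon=e_1+e_2$ is the unit of $B_1$. Let $u_0+gx$, with $u_0,g\in\cO'$, be the component of $u$ in $B_1$. By \eqref{Eq:du}, the component of $p_v$ is
\begin{equation}\label{Eq:pv}
v(u_0)+\Big(v(g)+\frac{m-2}{2}\,\frac{g\,v(s)}{s}\Big)x .
\end{equation}
As $v$ runs over $\cT'$, these elements lie in $B_1$ and fill it. This forces $g$ to have order exactly one in $s$. In particular $u_1-u_2$ has order $m/2$.

Fix $v\in\cT'$ with $v(s)=1$. We compute the polar part of \eqref{Eq:DZ} along $s=0$.

For $j\ge3$, let $v_j$ be the vector field corresponding to $e_j$. By the proof of Lemma~\ref{Lem:rank} it preserves the ideal $(s)$. By \eqref{Eq:du} we have $v_j(u_j-u_0)=1$, and $v_j(u_j-u_l)=1$ for $l\ge3$, $l\neq j$. So all these differences are units. Hence the terms of \eqref{Eq:DZ} with $i,j\ge3$ have no pole. For $j\geq3$, the terms $(1,j)$ and $(2,j)$ of the sum add up to $\tr(\mu h\mu e_j)$, where $h$ is multiplication by the element $\epsilon\,(p_v-v(u_j))/(u-u_j)$ of $B_1$. This has no pole either.

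It remains to treat the term $(1,2)$. Let $\mu_1=\epsilon\mu\epsilon$, an endomorphism of the $\cO'$-module $B_1$. Since $\mu$ is skew-adjoint, $e_i\mu e_i=0$. Hence
\[
\tr\mu_1=0,\qquad \tr(\mu e_1\mu e_2)=\tfrac12\tr\mu_1^2 .
\]
Let $Z$ be the matrix of multiplication by $x$. We have $C_E=u_0\epsilon+gZ+C'$ with $\epsilon C'=C'\epsilon=0$. Since $\epsilon\,v(\epsilon)\,\epsilon=\epsilon\,v(C')\,\epsilon=0$, it follows from this and from \eqref{Eq:pv} that, modulo $s$,
\[
\epsilon\,v(C_E)\,\epsilon\equiv v(u_0)\epsilon+v(g)Z,\qquad
\epsilon\,C_v\equiv v(u_0)\epsilon+\tfrac m2\,v(g)Z .
\]
As $v(g)$ is a unit, \eqref{Eq:U} yields $[\mu_1,Z]\equiv(1-\frac2m)Z$. The matrix $Z$ is nonzero modulo $s$, so the eigenvalues of $\mu_1\bmod s$ are $\pm\frac{m-2}{2m}$.

Finally, $\delta$ has order $m-2$. Therefore $s\,v(\Phi_1)$ is congruent modulo $s$ to
\[
\frac{m-2}{48}-\frac12\cdot\frac{(m-2)^2}{4m^2}\cdot\frac m2=-\frac{(m-2)(m-3)}{24m}\neq0 .
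\]
This contradicts $\Phi_1\in\cO$.
\end{proof}

\section{Equivariant quantum cohomology}\label{Sec:equiv}

\subsection{Notation}

Let a connected reductive group $G$ act on $X$. Let $T$ be a maximal torus, of dimension $r$, with Lie algebra $\ft$ and Weyl group $W$. We assume that $X^T$ is finite. Write
\[
H_G^*(\pt)=\C[c_1,\dots,c_r]\subset H^*_T(\pt)=\C[\lambda_1,\dots,\lambda_r],
\]
where the $\lambda_i$ form a basis of the character lattice. We lift $\omega$ and the $\D_a$ to homogeneous classes in $H_G^*(X)$. The lifts $\D_a$ form a basis of $H_G^*(X)$ over $\C[c]$, and of $H^*_T(X)$ over $\C[\lambda]$.

The equivariant quantum product at the point $\sum t_a\D_a$ has $W$-invariant structure constants. It thus defines a free Frobenius algebra $R_G$ over $\C[[q,t,c]]$. We set
\[
R_T=R_G\otimes\C[[q,t,\lambda]],\qquad B_G=R_G\otimes K[[t,c]],\qquad B_T=R_G\otimes K[[t,\lambda]] .
\]
Note that $B_G/(c)=\BQH(X)$.

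Let $F$ be the fraction field of $\C[[\lambda]]$ and $\cF=F[[q,t]]$. By the localization theorem and Hensel's lemma, $R_T\otimes\cF\simeq\prod_{x\in X^T}\cF$. The projection $\pi_x\colon R_T\to\cF$ reduces modulo $q$ to the restriction to $x$. In particular, all four algebras are generically \'etale and reduced, and remain so modulo $(t)$.

\subsection{Seidel elements}

For a cocharacter $\sigma$ of $T$, let $\partial_\sigma$ be the corresponding constant vector field on $\ft$. The next statement combines Givental's asymptotic solutions \cite{Gi} with the shift operators of \cite{Ir1}.

\begin{prop}\label{Prop:Seidel}
There exist series $\psi_x\in\cF$ for $x\in X^T$, and elements $S_\sigma\in R_T$, such that $\psi_x|_{q=t=0}=0$, $w(\psi_x)=\psi_{wx}$ for $w\in W$, and
\begin{equation}\label{Eq:Seidel}
\pi_x(p_a)=\partial_a\psi_x,\qquad
\pi_x(S_\sigma)=\kappa_{x,\sigma}\,e^{-\partial_\sigma\psi_x}\prod_\chi\chi^{\langle\chi,\sigma\rangle}.
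\end{equation}
Here $\chi$ runs over the weights of $T_xX$, and $\kappa_{x,\sigma}\in\C^*q^{\ZZ}$.
\end{prop}

\begin{proof}
Put $\partial_0=q\partial_q$ and $\D_0=\omega$. The operators $\nabla_an=z\partial_an-n\circ(\D_a\star)$, for $0\le a\le N$, act on covectors $n$ and commute with each other.

We use two results of \cite{Ir1}. First, there is a fundamental solution $M$ whose coefficients, as a series in $(q,t)$, are rational in $(\lambda,z)$ \cite[Section~2.4]{Ir1}. The covector $M_x\colon\gamma\mapsto(M\gamma)|_x$ is the restriction to $x$ at $q=t=0$, and satisfies
\[
\nabla_aM_x=0\quad(a\ge1),\qquad(\nabla_0+\omega|_x)M_x=0,
\]
the last equality being the divisor equation. These conditions determine $M_x$ recursively over $F((z))[[q,t]]$. Second, by \cite[Theorem~3.14]{Ir1} applied to the unit, there is a class $\mathbb S_\sigma1\in H_T^*(X)[z][[q,t]]$ such that
\begin{equation}\label{Eq:shift}
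M_x(\mathbb S_\sigma1)=\kappa_{x,\sigma}\prod_\chi
\frac{\prod_{j\le0}(\chi+jz)}{\prod_{j\le-\langle\chi,\sigma\rangle}(\chi+jz)}\;
e^{-z\partial_\sigma}M_x(1).
\end{equation}

Choose a $\C$-linear combination $\phi$ of $\D_1,\dots,\D_N$ with distinct restrictions to the fixed points, and let $\nabla$ be the same combination of the $\nabla_a$. The differences $\pi_x(\phi)-\pi_y(\phi)$ are units of $\cF$. Solving order by order in $z$, we find a unique covector $n$ over $\cF[[z]]$ such that $n\equiv\pi_x\bmod z$, $n(1)=1$, and the line spanned by $n$ is $\nabla$-stable.

Each $\nabla_a$ induces a linear map from this line to the quotient by it, and this map commutes with $\nabla$. Its lowest order term in $z$ would intertwine distinct eigenvalues of $\phi\,\star$, so the map is zero. Thus $\nabla_an=-\theta_an$, where $\theta_a\equiv\pi_x(\D_a)\bmod z$ and $\partial_a\theta_b=\partial_b\theta_a$. By uniqueness, $n|_{q=0}$ is the restriction to $x$, so $\theta_0|_{q=0}=\omega|_x$.

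Hence there is $\Psi_x\in\cF[[z]]$, vanishing at $q=t=0$, with $\partial_0\Psi_x=\theta_0-\omega|_x$ and $\partial_a\Psi_x=\theta_a$ for $a\ge1$. Then $M_x=e^{\Psi_x/z}n$. Substitute this in \eqref{Eq:shift}, divide by $e^{\Psi_x/z}$, and set $z=0$. We obtain \eqref{Eq:Seidel} with $\psi_x=\Psi_x|_{z=0}$ and $S_\sigma=\mathbb S_\sigma1|_{z=0}$. The series $\psi_x$ is determined by its derivatives $\pi_x(\D_a)$ and $\pi_x(\omega)-\omega|_x$, which gives the equivariance.
\end{proof}

By \eqref{Eq:Seidel}, the norm of $S_\sigma S_{-\sigma}$ lies in $\C^*q^\ZZ$. So $S_\sigma$ is a unit of $R_T[q^{-1}]$. Moreover, if $d$ is the differential in $(t,\lambda)$, then
\begin{equation}\label{Eq:dlog}
d\log S_{\sigma+\sigma'}=d\log S_\sigma+d\log S_{\sigma'},\qquad
w(d\log S_\sigma)=d\log S_{w\sigma}.
\end{equation}

\subsection{Removing the equivariant parameters}

\begin{prop}\label{Prop:product}
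There is a ring isomorphism $B_G\simeq\BQH(X)[[c_1,\dots,c_r]]$.
\end{prop}

\begin{proof}
In each local factor of $B_T$, divide $S_\sigma$ by its value at the closed point and take the logarithm. This defines an element $\ell_\sigma$ of the Jacobson radical with $d\ell_\sigma=d\log S_\sigma$. An element of the radical killed by $d$ has a characteristic polynomial with constant coefficients, so it is nilpotent, hence zero. Thus by \eqref{Eq:dlog} the map $\sigma\mapsto\ell_\sigma$ is additive and $W$-equivariant.

Let $(\sigma_i)$ be the basis dual to $(\lambda_i)$. The form $\sum\ell_{\sigma_i}d\lambda_i$ is $W$-invariant, and $B_T=B_G\otimes_{\C[c]}\C[\lambda]$. By Lemma~\ref{Lem:Solomon},
\[
-\sum_i\ell_{\sigma_i}\,d\lambda_i=\sum_jy_j\,dc_j\qquad\text{with } y_j\in B_G .
\]
By \eqref{Eq:Seidel}, in the generic fibre we have $\partial_bp_a=\partial_ap_b$ and $\partial_\sigma p_a=-\partial_a\ell_\sigma$. The second identity gives $\partial_{c_j}p_a=\partial_ay_j$.

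Write $y_j=\sum_bY_j^bp_b$ with $Y^b_j\in K[[t,c]]$, and consider the derivation $D_j=\partial_{c_j}-\sum_bY_j^b\partial_b$ of the generic fibre of $B_G$. Then
\[
D_j(p_a)=\partial_ay_j-\sum_bY_j^b\,\partial_ap_b=\sum_b(\partial_aY_j^b)\,p_b\in B_G .
\]
So $D_j$ is a derivation of $B_G$, and $D_j(c_k)=\delta_{jk}$. We conclude by applying Lemma~\ref{Lem:Zariski} to each local factor.
\end{proof}

\section{Big quantum cohomology of spherical and GKM varieties}\label{Sec:main}

In this section $X$ is either spherical under $G$, or GKM under $G=T$. In both cases $X^T$ is finite.

\subsection{Multiplicities in codimension one}

We say that a noetherian ring has \emph{property} (D) if it is reduced and has multiplicity at most two at every prime of height one. A flat local homomorphism with regular closed fibre preserves multiplicity. Hence (D) ascends along regular homomorphisms.

\begin{lemma}\label{Lem:classical}
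The ring $H_G^*(X)$ has property {\rm(D)}.
\end{lemma}

\begin{proof}
The ring is reduced, as it embeds in $H_T^*(X^T)$. Over the complement of the hyperplanes $\{\chi=0\}\subset\ft$, where $\chi$ is a tangent weight at a fixed point, $\Spec H^*_T(X)$ is a trivial covering. By flat descent, $H_G^*(X)$ is regular over the image of this complement.

Now fix $\chi$. Let $T_\chi$ be the identity component of its kernel, and $L$ the centralizer of $T_\chi$. The Weyl group $W_L$ is the pointwise stabilizer of $\{\chi=0\}$, so $\ft/W_L\to\ft/W$ is \'etale at the generic point of the image of this hyperplane. We may therefore replace $H_G^*(X)$ by $H_L^*(X)$. By the localization theorem, over that point the latter ring agrees with
\[
H^*_L(X^{T_\chi})=\prod_YH^*_{T_\chi}(\pt)\otimes H^*_{L/T_\chi}(Y),
\]
where $Y$ runs over the components of $X^{T_\chi}$. It suffices to check that each $\Spec H^*_{L/T_\chi}(Y)$ is a smooth or nodal curve.

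If $X$ is GKM, then $Y$ is a point or $\p^1$. If $X$ is spherical, the possibilities are listed in \cite[Section~7.1]{Br}. For $L=T$, again $Y$ is a point or $\p^1$. Otherwise $L/T_\chi$ is isogenous to $\SL_2$, and $Y$ is a point, $\p^1$, the projectivization of a nontrivial three-dimensional representation, or an equivariant $\p^1$-bundle over the flag variety of $\SL_2$.

A point gives a polynomial ring, and so does $H^*_{\SL_2}(\p^1)$. The ring $H^*_{\C^*}(\p^1)$ of a nontrivial action is $\C[a,a']/(aa')$. A $\p^1$-bundle gives the same ring, by restriction to a fibre. The projective plane gives $\C[h,c]/(h(h^2-c))$, which is also a node.
\end{proof}

\begin{prop}\label{Prop:D}
The ring $\BQH(X)$ has property {\rm(D)}.
\end{prop}

\begin{proof}
The ring $R=R_G$ is complete, local, reduced and Cohen--Macaulay. By Lemma~\ref{Lem:classical}, the quotient $R/(q)=H^*_G(X)\otimes_{\C[c]}\C[[t,c]]$ has property (D).

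Let $\fq\subset R$ be a prime of height one. If $q\in\fq$, then $R_\fq$ is regular, since $R/(q)$ is reduced. Otherwise let $\mathfrak P$ be a minimal prime over $\fq+(q)$. It has height one in $R/(q)$. By semicontinuity of multiplicity \cite[Theorem~40.1]{Na},
\[
e(R_\fq)\le e(R_{\mathfrak P})\le e(R_{\mathfrak P}/(q))\le2 .
\]
So $R_G$ has property (D).

The homomorphisms $\C[[q,t,c]]\to\C((q))[[t,c]]\to K[[t,c]]$ are regular. Indeed, the first is a completed localization of an excellent ring, and the second is a formally smooth map of complete local rings \cite{An}. Hence $B_G$ has property (D). By Proposition~\ref{Prop:product}, so does $\BQH(X)$.
\end{proof}

\subsection{Normality and regularity}

\begin{proof}[Proof of Theorem~A]
By Proposition~\ref{Prop:D} and Theorem~\ref{Thm:double}, the ring $\BQH(X)$ is regular in codimension one. It is Cohen--Macaulay, being finite and free over $\cO$. By Serre's criterion it is normal. The second statement now follows from Theorem~\ref{Thm:lci}.
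\end{proof}

\begin{proof}[Proof of Theorem~B, cases {\rm(i)} and {\rm(ii)}]
The algebra $\QH(X)$ is the geometric generic fibre of a finite flat $\C[[q]]$-algebra with special fibre $H^*(X)$. If $H^*(X)$ is a complete intersection, then $\QH(X)$ is therefore a local complete intersection, and Theorem~A applies.

A smooth Schubert variety $X\subset G/P$ is GKM, being a $T$-stable subvariety of a GKM variety. It is stable under a Borel subgroup of a principal $\SL_2$, whose unipotent radical has a single fixed point. By the theorem of Akyildiz and Carrell \cite{AC}, $H^*(X)$ is then the ring of functions on the zero scheme of the corresponding vector field. So it is a complete intersection.

If $H^*(X)$ has three generators, then so does $\QH(X)$, by Nakayama's lemma. Finite Gorenstein subschemes of $\mathbb A^3$ are smooth points of the Hilbert scheme (see \cite[Section~2]{CN}). Thus condition (iv) of Theorem~\ref{Thm:lci} holds.
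\end{proof}

\section{Horospherical varieties and group compactifications}\label{Sec:horo}

For these varieties $H^*(X)$ need not be a complete intersection. We prove regularity by showing that a Jacobian built from Seidel elements is invertible.

\subsection{Jacobians}

Let $R$ be a finite free, generically \'etale Frobenius algebra over a regular domain $A\supset\QQ$. Its \emph{Euler class} is the element $\fe\in R$ such that $(\fe,g)=\tr_{R/A}(g)$ for all $g\in R$.

\begin{lemma}\label{Lem:Jac}
Let $D_1,\dots,D_r$ be derivations of $A$, extended to the generic fibre of $R$. For all $h_1,\dots,h_r\in R$ the element $\{h_1,\dots,h_r\}=\fe\det(D_ih_j)$ belongs to $R$.
\end{lemma}

\begin{proof}
The pairing is perfect, so we must show that $\tr(g\det(D_ih_j))\in A$ for all $g\in R$. This can be checked at primes of height one. We may thus assume that $A$ is a strictly henselian discrete valuation ring with uniformizer $s$, and replace $R$ by a factor $A[\rho]$, $\rho^e=s$, of its normalization.

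We have $D_ih_j=a_{ij}+b_jD_i\rho$ with $a_{ij},b_j\in A[\rho]$ and $D_i\rho\in\rho^{1-e}A[\rho]$. The matrix $(b_jD_i\rho)$ has rank at most one. So the determinant lies in $\rho^{1-e}A[\rho]$, and the elements of this module have trace in $A$.
\end{proof}

\subsection{A criterion for regularity}

We keep the assumptions of Section~\ref{Sec:equiv}. A bar denotes the quotient by $(t)$, and $d$ is now the differential in $\lambda$.

Let $x_0\in X$. Let $T'$ be the identity component of its stabilizer in $T$, with Lie algebra $\ft'$, and put $k=\dim T/T'$. Let $\sigma_1,\dots,\sigma_k$ be cocharacters giving a basis of $\ft/\ft'$. Let $f_1,\dots,f_{r-k}\in H^*_T(X)$ be homogeneous classes whose restrictions to $H^*_{T'}(x_0)$ are algebraically independent. On the generic fibre of $\bar R_T$ consider the form
\[
\Theta=df_1\wedge\dots\wedge df_{r-k}\wedge d\log S_{\sigma_1}\wedge\dots\wedge d\log S_{\sigma_k}.
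\]

\begin{prop}\label{Prop:Nash}
Assume that
\begin{itemize}
\item[(a)] $\dim(T_{x_0}X)^{T'}=k$;
\item[(b)] $\Theta$ is $W$-invariant;
\item[(c)] $\dim X-k+\sum_i(\deg f_i-1)$ is the number of positive roots of $G$.
\end{itemize}
Then $\BQH(X)$ is regular.
\end{prop}

\begin{proof}
Write $\fe\,\Theta=\nu\,d\lambda$, where $d\lambda=d\lambda_1\wedge\dots\wedge d\lambda_r$. By Lemma~\ref{Lem:Jac}, $\nu\in\bar R_T[q^{-1}]$. Modulo $q$ the class $\fe$ is the equivariant Euler class of $X$. By \eqref{Eq:Seidel}, $\pi_x(\nu)$ has no pole at $q=0$, and its constant term $\nu_x$ is given by
\begin{equation}\label{Eq:nu}
\nu_x\,d\lambda=\sum_{I}\det\big(\langle\chi,\sigma_j\rangle\big)_{\chi\in I,\,j}\;
\prod_{\chi\notin I}\chi\;\bigwedge_id(f_i|_x)\wedge\bigwedge_{\chi\in I}d\chi .
\end{equation}
Here $I$ runs over the $k$-element subfamilies of the weights of $T_xX$. Since restriction to the fixed points is injective on $\bar R_T/(q)$, it follows that $\nu\in\bar R_T$.

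By (a), the component $Y$ of $X^{T'}$ through $x_0$ is the closure of $Tx_0$. Take $x\in Y^T$. Exactly $k$ weights of $T_xX$ vanish on $\ft'$, and they form a basis of $(\ft/\ft')^*$. At a general point of $\ft'$, only the term of \eqref{Eq:nu} indexed by these weights survives. It is nonzero by the choice of the $\sigma_j$ and the $f_i$. So $\nu_x\ne0$.

Let $\Pi=\det(\partial c_i/\partial\lambda_j)$, a multiple of the product of the positive roots. By (b), $\nu$ is anti-invariant, so $\nu=\Pi\nu'$ with $\nu'\in\bar R_G$. By (c), $\nu_x$ and $\Pi$ are homogeneous of the same degree. Hence the restriction of $\nu'\bmod q$ to $x$ is a nonzero constant. Thus $\nu'$ is a unit of the local ring $\bar R_G$, and
\[
\fe\,\Theta=\nu'\,dc_1\wedge\dots\wedge dc_r .
\]

Now pass to $\bar B_T=\bar B_G\otimes_{\C[c]}\C[\lambda]$, in which the $S_\sigma$ are units. The form $\Theta$ is a finite sum of products of a K\"ahler form of $\bar B_G$ and a polynomial form on $\ft$. Average over $W$ and apply Lemma~\ref{Lem:Solomon}. This expresses $\Theta$ as a finite sum of forms $g\,dh_1\wedge\dots\wedge dh_r$ with $g,h_i\in\bar B_G$. Consequently
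\[
\nu'=\sum g\,\{h_1,\dots,h_r\},
\]
where the bracket is taken with respect to the derivations $\partial_{c_j}$.

In each local factor of $\bar B_G$, one of these brackets is therefore a unit. Subtracting constants, we may assume that its entries $h_i$ lie in the maximal ideal. By Lemma~\ref{Lem:Jac}, the maps
\[
D_i(h)=\{h_1,\dots,h_{i-1},h,h_{i+1},\dots,h_r\}
\]
are derivations of this factor, and the matrix $(D_ih_j)$ is invertible. By Lemma~\ref{Lem:Zariski}, the factor is $R_0[[h_1,\dots,h_r]]$. It is reduced of dimension $r$, so $R_0$ is a field.

Thus $\bar B_G$ is regular. Since $t$ is a regular sequence in the Jacobson radical, $B_G$ is regular. By Proposition~\ref{Prop:product}, so is $\BQH(X)$.
\end{proof}

\subsection{Two applications}

The varieties below are spherical, so $X^T$ is finite.

\begin{proof}[Proof of Theorem~B, case {\rm(iii)}]
By definition, $X$ has an open orbit $G_0/H$, where $G_0$ is connected reductive and $H$ contains a maximal unipotent subgroup. The normalizer $P$ of $H$ is parabolic, $A=P/H$ is a torus, and the right action of $A$ on $G_0/H$ extends to $X$ (see \cite{Ti}).

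Let $T_0\subset P$ be a maximal torus. Take $G=G_0\times A$, $T=T_0\times A$ and $x_0=H$. The stabilizer of $x_0$ in $G$ is the graph of $P\to A$, and $T'$ is the graph of $T_0\to A$. Thus $k=\dim A$. Condition (a) holds because the zero weight space of $\mathfrak g_0/\mathfrak h$ is the Lie algebra of $A$.

The ring $H_G^*(G_0/H)=H_P^*(\pt)$ is spanned by classes of equivariant algebraic cycles. Taking closures, we see that $H^*_G(X)$ surjects onto it. Let $f_i\in H^*_G(X)$ lift the fundamental invariants of the Levi subgroup of $P$, and let $(\sigma_j)$ be a basis of cocharacters of $A$. Then (b) follows from \eqref{Eq:dlog}. The sum $\sum(\deg f_i-1)$ is the number of positive roots of the Levi subgroup, and $\dim X-k=\dim G_0/P$. This gives (c), and Proposition~\ref{Prop:Nash} applies.
\end{proof}

\begin{proof}[Proof of Theorem~B, case {\rm(iv)}]
Let $T_0\subset G_0$ be a maximal torus. Take $G=G_0\times G_0$, $T=T_0\times T_0$ and $x_0=1$. Then $T'$ is the diagonal, $k=\dim T_0$, and (a) holds. Let $(f_i)$ and $(\sigma_j)$ be bases of the characters and of the cocharacters of the first factor of $T$. By \eqref{Eq:dlog}, an element $(w,w')\in W$ multiplies $\Theta$ by $\det(w)^2=1$, which is (b). Finally, $\dim G_0-\dim T_0$ is the number of positive roots of $G$, which is (c).
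\end{proof}

\section{A hyperplane section of $\OG(2,8)$}\label{Sec:example}

In this section we prove Theorem~C. The monodromy of hyperplane sections of adjoint varieties, and the constraints it puts on the quantum product, are studied in \cite{BBP}. We check directly the few facts that we need.

\subsection{Geometry}

The variety $\OG(2,8)\subset\p(\mathfrak{so}_8)$ has dimension $9$, index $5$, and even Betti numbers $1,1,3,3,4,4,3,3,1,1$. Let $X$ be its section by the hyperplane orthogonal to a regular semisimple element $h$, and let $T$ be the centralizer of $h$ in $\mathrm{SO}_8$.

A singular point of $X$ would be a nonzero nilpotent element commuting with $h$, so $X$ is smooth. It is Fano of Picard rank one by adjunction and the Lefschetz theorem. It is $T$-stable, hence GKM, and it contains all $24$ fixed points of $T$.

We have $H^*(X)=V_0\oplus V$, where $V_0$ is the image of $H^*(\OG(2,8))$ and $V$ is the vanishing cohomology. The Betti numbers give $\dim V_0=20$, so $\dim V=4$. The monodromy of smooth hyperplane sections is trivial on $V_0$ and absolutely irreducible on $V$ \cite[Chapter~3]{Vo}.

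\begin{lemma}\label{Lem:iota}
There is an involution $\iota$ of $X$ which acts by $1$ on $V_0$ and by $-1$ on $V$.
\end{lemma}

\begin{proof}
Let $\iota\in\mathrm{SO}_8$ be an involution with two eigenspaces of dimension four. Its $(-1)$-eigenspace in $\mathfrak{so}_8$ contains a Cartan subalgebra, so we may assume that it contains $h$. Then $\iota$ preserves $X$. It acts trivially on $V_0$ because $\mathrm{SO}_8$ is connected.

The fixed locus of $\iota$ in $\OG(2,8)$ consists of two copies of $\OG(2,4)=\p^1\sqcup\p^1$ and of a product of two quadric surfaces. The four curves lie in $X$. The product meets $X$ in a smooth divisor of type $(1,1,1,1)$ in $(\p^1)^4$, whose Euler characteristic is $8$. So the trace of $\iota$ on $H^*(X)$ is $16$, and its trace on $V$ is $-4$.
\end{proof}

\subsection{Structure of $\QH(X)$}

\begin{proof}[Proof of Theorem~C]
By Theorem~A it suffices to show that $\QH(X)$ is not a local complete intersection. We extend scalars to $K$. The small quantum product is invariant under the monodromy and under $\iota$. By Lemma~\ref{Lem:iota} and Schur's lemma, $V_0$ is a subalgebra, and there are a character $\varphi$ of $V_0$ and an element $\zeta\in V_0$ such that
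\[
a\star v=\varphi(a)v,\qquad v\star v'=(v,v')\,\zeta\qquad\text{for } a\in V_0,\ v,v'\in V .
\]
Take $v$ with $(v,v)=1$ and a nonzero $v'$ orthogonal to it. Then $\varphi(\zeta)v'=v\star(v\star v')=0$. So $\fm=\ker\varphi\oplus V$ is a maximal ideal, and $\fm^2\subset V_0$. Hence $\fm/\fm^2=U\oplus V$, where $U=\ker\varphi/\fm^2$.

The kernel of $\Sym^2(\fm/\fm^2)\to\fm^2/\fm^3$ contains $U\otimes V$ and the traceless part of $\Sym^2V$. Its dimension is thus at least $4\dim U+9$. For an artinian complete intersection, this dimension is at most the embedding dimension, which here is $\dim U+4$. So $\QH(X)_\fm$ is not a complete intersection.
\end{proof}

\end{document}
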